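\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\OR}{\overline{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Polynomial Ordered Ramsey Numbers of Sparse Hypergraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ordered Ramsey theory studies monochromatic copies of graphs and hypergraphs whose vertices must appear in a prescribed order. For ordered graphs, bounded maximum degree and bounded interval chromatic number together imply a polynomial Ramsey number. For hypergraphs no such bound was known. Even for uniformity three and interval chromatic number three, the best estimate was the bound $2^{O(n^{2-\e})}$ of Balko and Vizer.

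We prove that every $n$-vertex ordered $k$-uniform hypergraph of bounded maximum degree and bounded interval chromatic number has ordered Ramsey number $n^{O(1)}$, for every fixed $k$ and every fixed number of colors. Neither hypothesis can be omitted. We also show that when the entries of a $d$-dimensional matrix of side $n^{C}$ are colored with boundedly many colors, one color contains every pattern of side $n$ with boundedly many ones in each cross section. Both results follow from an embedding theorem for partite hypergraphs, which we prove by induction on the dimension using the Halpern--L\"auchli theorem.
\end{abstract}

\section{Introduction}

Ramsey problems on linearly ordered sets go back to the work of Erd\H{o}s and Szekeres on monotone sequences and convex polygons \cite{ES}. Their systematic study for sparse graphs began with Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK} and with Conlon, Fox, Lee and Sudakov \cite{CFLS}; see the survey \cite{B}. This paper concerns sparse hypergraphs.

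An \emph{ordered hypergraph} is a hypergraph with a linear order on its vertices. Copies of an ordered hypergraph are required to preserve the order. For an ordered $k$-uniform hypergraph $H$, the \emph{ordered Ramsey number} $\OR(H;q)$ is the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]=\{1,\ldots,N\}$ contains a monochromatic copy of $H$. The \emph{degree} of a vertex is the number of edges containing it. The \emph{interval chromatic number} of $H$ is the least number of intervals into which its vertex set can be divided so that every edge has at most one vertex in each interval.

Without an order, bounded degree implies a linear Ramsey number. This was proved for graphs by Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}, and for hypergraphs in \cite{CFS09,CFKO,NORS}. With an order, bounded degree is not enough for a polynomial bound. Some ordered matchings on $n$ vertices have ordered Ramsey number $n^{\Omega(\log n/\log\log n)}$ \cite{BCKK,CFLS}. The monotone $k$-uniform tight path has maximum degree at most $k$, and for $k\ge3$ its ordered Ramsey number is a tower of height $k-1$ \cite{MS}. Bounded interval chromatic number is not enough either, even for hypergraphs with few edges.

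\begin{pro}\label{easy}
For every $m\ge2$ there is an ordered $3$-uniform hypergraph $H$ with $m^2+2m$ vertices and interval chromatic number three such that every edge has a vertex of degree one and $\OR(H;2)>2^{m/2}$.
\end{pro}
\begin{proof}
Take consecutive intervals $W_1,W_2,W_3$ of sizes $m,m,m^2$. Complete each pair in $W_1\times W_2$ to an edge with its own vertex of $W_3$. If $N\le2^{m/2}$, then $\binom{N}{2m}2^{1-m^2}<1$. Hence some $2$-coloring of the pairs of $[N]$ has no monochromatic $K_{m,m}$ with one class preceding the other. Give each triple the color of its first two vertices. This coloring has no monochromatic copy of $H$.
\end{proof}

The natural problem is therefore to estimate $\OR(H;q)$ when both the maximum degree $\Delta$ and the interval chromatic number $\chi$ are bounded. For graphs the answer is polynomial in the number $n$ of vertices \cite{BCKK,CFLS}. In particular, $\OR(H;2)\le n^{32\Delta\log\chi}$ by \cite{CFLS}.

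Balko and Vizer \cite{BV} raised the corresponding question for hypergraphs. Bounded interval chromatic number alone gives $\OR(H;2)\le2^{O(n^2)}$ for $k=3$ and $\OR(H;2)\le2^{O(n^{\chi-1})}$ in general \cite{BV}. For $k=\chi=3$ and bounded degree, they proved
\[
\OR(H;2)\le 2^{O(n^{2-\e})},\qquad \e=\e(\Delta)>0,
\]
by adapting an embedding lemma of Conlon, Fox and Sudakov \cite{CFS12}. They posed the extension of this bound to fixed $\chi>3$ as an open problem \cite[Section 6]{BV}, which is repeated in \cite{B}. Chen, He, Lin and Liu \cite{CHLL} recently studied a related question of theirs on weakly degenerate hypergraphs. From below, ordered matchings with $\chi=2$ can have ordered Ramsey number $\Omega((n/\log n)^2)$ \cite{BJV}, so a linear bound is impossible.

Two obstacles explain this large gap. First, density arguments fail. Fox \cite{Fox} constructed $0$-$1$ matrices of side $2^{n^{\Omega(1)}}$ and density $1-o(1)$ that avoid an $n\times n$ permutation matrix. Second, the arguments of \cite{BV,CFLS} find either $H$ in one color or a complete multipartite hypergraph with classes of size $n$ in the other. For $k=3$, this off-diagonal problem can require $2^{\Omega(n\log n)}$ vertices even when $H$ is fixed \cite{BV,FH}.

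We show that the growth is polynomial in every uniformity. Theorem \ref{ordered} gives
\begin{equation}\label{mainbound}
\OR(H;q)\le n^{C},\qquad C=C(k,q,\Delta,\chi),
\end{equation}
for every ordered $k$-uniform hypergraph $H$ with $n\ge2$ vertices, maximum degree at most $\Delta$ and interval chromatic number at most $\chi$. This solves the problem of Balko and Vizer in a strong form. In fact, a single color contains all such hypergraphs at once.

The main step is Theorem \ref{list}, an embedding theorem in which every vertex has a prescribed set of allowed images. It plays the role that the bi-dense embedding lemma of Graham, R\"odl and Ruci\'nski \cite{GRR} plays for graphs. As in their method, we embed greedily and pass to smaller sets when we meet an obstruction. We organize the obstructions into trees whose size does not depend on $n$, and then apply the Halpern--L\"auchli theorem \cite{HL}. The vocabulary of conditions and forcing is borrowed from set theory, where Harrington used forcing to prove the Halpern--L\"auchli theorem. See Lambie-Hanson and Zucker \cite{LZ} for an account, and for an infinitary notion of largeness that is also defined one coordinate at a time. No set theory is needed here.

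Section \ref{partite} proves the embedding theorem. Section \ref{matrices} applies it to multidimensional matrices, and Section \ref{hypergraphs} derives (\ref{mainbound}). Section \ref{conclusion} lists some remaining questions.

\section{Partite hypergraphs}\label{partite}

This section treats colorings of a product of $d$ finite sets, which carry no order. We regard the edges of a $d$-partite $d$-uniform hypergraph with disjoint classes $V_1,\ldots,V_d$ as elements of $V_1\times\cdots\times V_d$.

\begin{theo}\label{list}
For all integers $d\ge1$, $q\ge2$ and $\Delta\ge1$ there is a constant $C=C(d,q,\Delta)$ with the following property. Let $0<\e\le1/2$, let $X_1,\ldots,X_d$ be nonempty finite sets, and color $X_1\times\cdots\times X_d$ with $q$ colors. Then there are a color $b$ and sets $A_i\subseteq X_i$ with $|A_i|\ge\e^C|X_i|$ such that the following holds.

Let $H$ be any finite $d$-partite $d$-uniform hypergraph with classes $V_1,\ldots,V_d$ and maximum degree at most $\Delta$. For each $i$ and each $v\in V_i$, let $L_v\subseteq A_i$ satisfy $|L_v|\ge\e|A_i|$. Then there are points $\phi(v)\in L_v$ such that $(\phi(v_1),\ldots,\phi(v_d))$ has color $b$ for every edge $(v_1,\ldots,v_d)$ of $H$.
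\end{theo}

The map $\phi$ need not be injective. In our applications the sets $L_v$ within each class are disjoint.

Throughout the section we fix $q$, $\Delta$ and a real number $0<\delta\le1/q$. No constant will depend on $\delta$ or on the sets $X_i$.

\subsection{Embedding systems}

The induction needs a stronger statement than Theorem \ref{list}. We describe the state of a vertex that is still to be embedded by a \emph{condition}. A condition specifies a set of possible images, and its rank counts how many more times we can strengthen it. Stronger conditions are smaller in the order, and tuples are compared coordinatewise.

\begin{defi}\label{system}
A \emph{$(t,C)$-system} on $X=X_1\times\cdots\times X_d$ consists of the following data.
\begin{itemize}
\item Partially ordered sets $P_1,\ldots,P_d$, whose elements are called \emph{conditions}.
\item For each $p\in P_i$, a \emph{support} $A(p)\subseteq X_i$ with $|A(p)|\ge\delta^C|X_i|$ and a \emph{rank} $\rho(p)\in\{0,\ldots,t\}$. Each $P_i$ has a condition of rank $t$. If $p'\le p$, then $A(p')\subseteq A(p)$ and $\rho(p')\le\rho(p)$.
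\item A relation $\mathbf p\Vdash G$, read ``$\mathbf p$ forces $G$'', between tuples $\mathbf p\in P_1\times\cdots\times P_d$ and sets $G\subseteq X$.
\end{itemize}
We require four properties.
\begin{enumerate}
\item[(P)] \emph{Persistence.} If $\mathbf p\Vdash G$ and $\mathbf p'\le\mathbf p$, then $\mathbf p'\Vdash G$.
\item[(R)] \emph{Restriction.} If $\rho(p)\ge1$, $B\subseteq A(p)$ and $|B|\ge\delta|A(p)|$, then there is $p'\le p$ with $A(p')\subseteq B$ and $\rho(p')\ge\rho(p)-1$.
\item[(D)] \emph{Decision.} If $X=G_1\cup\cdots\cup G_q$ and $\rho(p_i)\ge1$ for all $i$, then there are $b\in[q]$ and $\mathbf p'\le\mathbf p$ such that $\mathbf p'\Vdash G_b$ and $\rho(p_i')\ge\rho(p_i)-1$ for all $i$.
\item[(E)] \emph{Embedding.} Let $V_1,\ldots,V_d$ be disjoint finite sets, with a condition $p_v\in P_i$ for each $v\in V_i$. A \emph{constraint} is a pair $(\mathbf v,G)$ with $\mathbf v\in V_1\times\cdots\times V_d$ and $(p_{v_1},\ldots,p_{v_d})\Vdash G$. Given a finite sequence of constraints in which each vertex occurs at most $\Delta$ times, there are points $\phi(v)\in A(p_v)$ such that $(\phi(v_1),\ldots,\phi(v_d))\in G$ for every $(\mathbf v,G)$ in the sequence.
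\end{enumerate}
\end{defi}

Different constraints in (E) may involve different sets $G$. This is needed because, after one class is embedded, the links of its images impose different constraints on the other classes.

\begin{pro}\label{exists}
For all $d,t\ge1$ there is $C=C(d,t,q,\Delta)$ such that every product of $d$ nonempty finite sets carries a $(t,C)$-system.
\end{pro}

We prove this by induction on $d$, for all $t$ at once.

\begin{lem}\label{base}
Every nonempty finite set $X_1$ carries a $(t,t)$-system.
\end{lem}
\begin{proof}
The conditions are the sets $A\subseteq X_1$ with $|A|\ge\delta^t|X_1|$, ordered by inclusion. The support of $A$ is $A$ itself, and its rank is the largest $j\le t$ with $|A|\ge\delta^{t-j}|X_1|$. Let $A\Vdash G$ mean $A\subseteq G$. Properties (P), (R) and (E) are immediate. Property (D) holds because some $A\cap G_b$ has size at least $|A|/q\ge\delta|A|$.
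\end{proof}

\subsection{Trees and constants}

Let $T$ be a rooted tree in which every node has a finite number of children, and at least two. Write $T(h)$ for level $h$, with the root at level $0$. A node counts as one of its own descendants.

Consider a coloring of $T(m)^{d+1}$. A \emph{monochromatic fan} consists of
\begin{itemize}
\item a level $h<m$ and nodes $\nu_0,\ldots,\nu_d\in T(h)$, and
\item for each $i$ and each child $\xi$ of $\nu_i$, a descendant $\sigma_i(\xi)\in T(m)$ of $\xi$,
\end{itemize}
such that all tuples $(\sigma_0(\xi_0),\ldots,\sigma_d(\xi_d))$, where $\xi_i$ ranges over the children of $\nu_i$, have the same color.

\begin{theo}[Halpern and L\"auchli \cite{HL}]\label{HL}
For every $q$-coloring of $\bigcup_{m\ge0}T(m)^{d+1}$, there is $m\ge1$ such that the coloring of $T(m)^{d+1}$ has a monochromatic fan.
\end{theo}

The usual form of the theorem gives infinite strong subtrees with a common level set and a monochromatic level product; see \cite[Section 2]{LZ} or \cite{T}. Theorem \ref{HL} retains only the first two levels of those subtrees. We use its standard finite version.

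\begin{lem}\label{finiteHL}
There is $m=m(T,d,q)\ge1$ such that every $q$-coloring of $T(m)^{d+1}$ has a monochromatic fan.
\end{lem}
\begin{proof}
Otherwise, choose a coloring without a monochromatic fan for each $m\ge1$, and color level $0$ arbitrarily. The union of these colorings contradicts Theorem \ref{HL}.
\end{proof}

Fix $d,t\ge1$ and assume Proposition \ref{exists} in dimension $d$. For $s\ge1$, let $T_s$ be the tree in which level $h$ has $w_h$ nodes, each with $qsw_h^d$ children. Thus
\begin{equation}\label{width}
w_0=1,\qquad w_{h+1}=qsw_h^{d+1}.
\end{equation}
Let $m(s)$ be given by Lemma \ref{finiteHL} for $T_s$, and put $W(s)=w_0+\cdots+w_{m(s)}$. Note that $W(s)>s$ and $W(s)>m(s)$. Define the following constants in the order shown, where $1\le j\le t$:
\begin{align}
s_0&=\Delta, & s_j&=2W(s_{j-1}), \qquad U=s_t,\label{s}\\
\kappa_t&=1, & \kappa_{j-1}&=U\kappa_j+U^{d+1}+1,\label{kappa}\\
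M_0&=\Delta\kappa_0, & M_j&=(2M_{j-1})^U+\kappa_0.\label{M}
\end{align}
They depend only on $d,t,q,\Delta$. The sequences $s_j$ and $M_j$ increase, and $\kappa_j$ decreases. Also,
\begin{equation}\label{growth}
m(s_{j-1})+1\le U,\qquad M_j\ge UM_{j-1}\ge M_{j-1}+1.
\end{equation}

\subsection{Adding a dimension}

We now construct a system on $X_0\times X_1\times\cdots\times X_d$. By the inductive assumption, $X_1\times\cdots\times X_d$ carries an $(M_t,C')$-system, where $C'$ depends only on $d,t,q,\Delta$. We call it the \emph{old system} and denote its partially ordered sets by $Q_1,\ldots,Q_d$. Until the proof of Proposition \ref{exists}, the symbol $\rho$ denotes rank in the old system. For $G\subseteq X_0\times\cdots\times X_d$ and $x\in X_0$, write
\[
G(x)=\{(x_1,\ldots,x_d):(x,x_1,\ldots,x_d)\in G\}.
\]

A new condition in coordinate $0$ will guarantee that we can choose a point $x$ and then force certain links $G(x)$ in the old system, at a small loss of rank. The meaning of ``small'' must be allowed to vary from vertex to vertex. We therefore equip each old condition with a unit of loss and a lower limit on its rank, and we keep the history of these data.

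For $1\le i\le d$, an \emph{$i$-record} is a finite nonempty sequence of triples $(r,f,\lambda)$, where $r\in Q_i$ and $f,\lambda$ are integers with $0\le f\le\rho(r)$ and $\lambda\ge1$. Whenever $(r',f',\lambda')$ follows $(r,f,\lambda)$, we require
\[
r'\le r,\qquad f'\ge f,\qquad \lambda'\ge\lambda.
\]
Write $(r(u),f(u),\lambda(u))$ for the last term of a record $u$, and define the \emph{credit} of $u$ by
\[
\gamma(u)=\frac{\rho(r(u))-f(u)}{\lambda(u)}.
\]
Put $u'\le u$ if $u$ is an initial segment of $u'$. In that case $\gamma(u')\le\gamma(u)$.

Suppose that $\gamma(u)\ge\kappa$. A \emph{$\kappa$-refinement} of $u$ is a condition $r\in Q_i$ with
\[
r\le r(u),\qquad \rho(r)\ge\rho(r(u))-\kappa\lambda(u).
\]
To \emph{update} $u$ by $r$ is to append the triple $(r,f(u),\lambda(u))$. The result is a record below $u$ with credit at least $\gamma(u)-\kappa$.

A \emph{promise} is a pair $(\mathbf o,G)$, where $\mathbf o=(o_1,\ldots,o_d)$, each $o_i$ is an $i$-record, and $G\subseteq X_0\times\cdots\times X_d$.

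\begin{defi}\label{test}
Let $A\subseteq X_0$ be nonempty and let $0\le j\le t$. A \emph{$j$-test on $A$} is a tuple $(K,F_1,\ldots,F_d)$ such that
\begin{itemize}
\item $K\subseteq A$ and $|K|\ge\delta^{M_j}|A|$, and
\item each $F_i$ is a family of at most $s_j$ $i$-records, all with credit at least $\kappa_j$.
\end{itemize}
A record may occur several times in a family, and its occurrences count as different members.

Let $\cT$ be a set of promises. A \emph{$\cT$-answer} to the $j$-test consists of a point $x\in K$ and a $\kappa_j$-refinement $r_e$ of each member $e$ of each family, with the following property. Whenever $(\mathbf o,G)\in\cT$ and $e_i\in F_i$ satisfies $e_i\le o_i$ for every $i\in[d]$, we have
\begin{equation}\label{answer}
(r_{e_1},\ldots,r_{e_d})\Vdash G(x)
\end{equation}
in the old system.
\end{defi}

The \emph{new system} is defined as follows.
\begin{itemize}
\item $P_0$ consists of the triples $(A,\cT,j)$ such that $0\le j\le t$, $A\subseteq X_0$, $|A|\ge\delta^{M_t-M_j}|X_0|$, $\cT$ is a finite set of promises, and every $j$-test on $A$ has a $\cT$-answer. The support of this triple is $A$ and its rank is $j$. We put $(A',\cT',j')\le(A,\cT,j)$ if $A'\subseteq A$, $\cT'\supseteq\cT$ and $j'\le j$.
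\item For $1\le i\le d$, $P_i$ consists of the $i$-records with credit at least $M_0$. The support of $u$ is $A(r(u))$. Its rank is the largest $j\le t$ with $\gamma(u)\ge M_j$.
\item The tuple $((A,\cT,j),u_1,\ldots,u_d)$ forces $G$ if there is a promise $(\mathbf o,G)\in\cT$ with $u_i\le o_i$ for all $i$.
\end{itemize}

\begin{lem}\label{three}
With $C=\max(C',M_t)$, the new system satisfies all requirements of a $(t,C)$-system, except possibly {\rm(D)}.
\end{lem}
\begin{proof}
The lower bound on supports, the monotonicity of supports and ranks, and (P) follow from the definitions. The triple $(X_0,\emptyset,t)$ belongs to $P_0$, since any $x\in K$ together with $r_e=r(e)$ answers a test when there are no promises. If $r\in Q_i$ has rank $M_t$, then the one-term record $(r,0,1)$ has rank $t$ in $P_i$.

We check (R) in coordinate $0$. Let $(A,\cT,j)\in P_0$ with $j\ge1$, and let $B\subseteq A$ with $|B|\ge\delta|A|$. By (\ref{growth}), $|B|\ge\delta^{M_t-M_{j-1}}|X_0|$. Every $(j-1)$-test on $B$ is a $j$-test on $A$, because $M_{j-1}+1\le M_j$, $s_{j-1}\le s_j$ and $\kappa_{j-1}\ge\kappa_j$. An answer to it as a $j$-test is also an answer to it as a $(j-1)$-test. Hence $(B,\cT,j-1)\in P_0$.

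In coordinate $i\ge1$, let $u$ have rank $j\ge1$. Then $\rho(r(u))\ge1$. Apply (R) in the old system to $r(u)$ and update $u$ by the resulting $1$-refinement. The credit remains at least $M_j-1\ge M_{j-1}$, which proves (R).

For (E), take sets $V_0,\ldots,V_d$, conditions and constraints as in Definition \ref{system}. We treat the vertices of $V_0$ one at a time and maintain a current record for every other vertex, starting with its given condition. Suppose that $v\in V_0$ has condition $(A,\cT,j)$. Let $F_i$ consist of the current records of those vertices of $V_i$ that share a constraint with $v$, with one member for each such vertex. Take a $\cT$-answer to the $j$-test $(A,F_1,\ldots,F_d)$. Let $\phi(v)$ be its point, and update the records by its refinements.

This is a valid test each time. Indeed, $|F_i|\le\Delta\le s_j$. Each record starts with credit at least $\Delta\kappa_0$, is used at most $\Delta$ times, and loses at most $\kappa_0$ credit each time. So it has credit at least $\kappa_0\ge\kappa_j$ whenever it is used.

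For $v\notin V_0$, let $r_v$ be the old condition in the last term of its final record. By (\ref{answer}) and persistence, every constraint $((v_0,\ldots,v_d),G)$ gives
\[
(r_{v_1},\ldots,r_{v_d})\Vdash G(\phi(v_0)).
\]
These are constraints in the old system, and each vertex occurs in at most $\Delta$ of them. Property (E) of the old system supplies the remaining points $\phi(v)\in A(r_v)$. They lie in the original supports and satisfy all the original constraints.
\end{proof}

\subsection{Deciding a color}

The next lemma is the central step. If no color can be promised, then every attempt to promise one is defeated by a test. We collect such tests along a bounded number of levels of a tree, and use a monochromatic fan to answer one of them.

\begin{lem}\label{decide}
The new system satisfies {\rm(D)}.
\end{lem}
\begin{proof}
Let $X_0\times\cdots\times X_d=G_1\cup\cdots\cup G_q$. Let $(A,\cT,j)\in P_0$ with $j\ge1$, and let $u_i\in P_i$ have rank $j_i\ge1$ for $1\le i\le d$. Suppose that the conclusion of (D) fails for these data.

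Repeating the last term of a record gives a smaller record with the same credit. We may therefore assume that
\begin{equation}\label{long}
\text{$u_i$ is at least as long as $o_i$ for all $i\in[d]$ and all $(\mathbf o,G)\in\cT$.}
\end{equation}
Put $s=s_{j-1}$ and $m=m(s)$. For $1\le i\le d$, put
\[
f_i=f(u_i),\qquad \lambda_i=\lambda(u_i),\qquad D_i=M_{j_i-1},\qquad
\lambda_{i,h}=(2D_i)^{m-h}\lambda_i\quad(-1\le h\le m).
\]
Summing a geometric series gives
\begin{equation}\label{geom}
\sum_{g=h}^{m-1}D_i\lambda_{i,g}\le2D_i\lambda_{i,h}=\lambda_{i,h-1}\qquad(0\le h\le m).
\end{equation}
Since $\gamma(u_i)\ge M_{j_i}=(2D_i)^U+\kappa_0$ and $U\ge m+1$, we also have
\begin{equation}\label{reserve}
\rho(r(u_i))-\lambda_{i,-1}\ge f_i+\kappa_0\lambda_i.
\end{equation}

\medskip
\noindent{\bf Step 1: Labeling the trees.}

Take $d+1$ disjoint copies of levels $0,\ldots,m$ of $T_s$, numbered $0,\ldots,d$. Their nodes at level $m$ are called leaves. We label each node $\nu$ of tree $0$ by a set $A_\nu\subseteq X_0$, and each node $\nu$ of tree $i\ge1$ by a condition $r_\nu\in Q_i$. The roots receive the labels $A,r(u_1),\ldots,r(u_d)$. When $\xi$ is a child of a node $\nu$ at level $h$, the labels will satisfy
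\begin{align}
A_\xi&\subseteq A_\nu, & |A_\xi|&\ge\delta^{M_{j-1}}|A_\nu| &&\text{in tree $0$,}\label{inv0}\\
r_\xi&\le r_\nu, & \rho(r_\xi)&\ge\rho(r_\nu)-D_i\lambda_{i,h} &&\text{in tree $i\ge1$.}\label{invi}
\end{align}
By (\ref{growth}), $mM_{j-1}\le M_j-M_{j-1}$. Thus (\ref{inv0}) implies that every label in tree $0$ satisfies
\begin{equation}\label{size}
|A_\nu|\ge\delta^{M_j-M_{j-1}}|A|\ge\delta^{M_t-M_{j-1}}|X_0|.
\end{equation}

Suppose that the levels up to $h<m$ are labeled. For a node $\nu$ at level $h$ of tree $i\ge1$, let $u_\nu$ be obtained from $u_i$ by appending the single triple
\[
\bigl(r_\nu,\ \rho(r_\nu)-D_i\lambda_{i,h},\ \lambda_{i,h}\bigr).
\]
By (\ref{invi}), (\ref{geom}) and (\ref{reserve}), the middle entry is at least $\rho(r(u_i))-\lambda_{i,-1}\ge f_i$. Also $r_\nu\le r(u_i)$ and $\lambda_{i,h}\ge\lambda_i$. Hence $u_\nu$ is a record below $u_i$. Its credit is $D_i$, so it is a condition of rank $j_i-1$ in $P_i$.

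Consider a tuple $\boldsymbol\nu=(\nu_0,\ldots,\nu_d)$ of nodes at level $h$, one from each tree, and a color $b\in[q]$. Put
\[
\cT_{\boldsymbol\nu,b}=\cT\cup\bigl\{((u_{\nu_1},\ldots,u_{\nu_d}),G_b)\bigr\}.
\]
If $(A_{\nu_0},\cT_{\boldsymbol\nu,b},j-1)$ belonged to $P_0$, then together with $u_{\nu_1},\ldots,u_{\nu_d}$ it would force $G_b$ and give the conclusion of (D). So it does not belong to $P_0$. The size requirement holds by (\ref{size}). Hence some $(j-1)$-test on $A_{\nu_0}$ has no $\cT_{\boldsymbol\nu,b}$-answer. Choose one, and denote it by
\[
\tau(\boldsymbol\nu,b)=(K,F_1,\ldots,F_d).
\]
Call a member $e$ of $F_i$ \emph{active} if $e\le u_{\nu_i}$, and \emph{passive} otherwise. An active member satisfies
\begin{equation}\label{active}
r(e)\le r_{\nu_i},\qquad \rho(r(e))\ge f(e)\ge\rho(r_{\nu_i})-D_i\lambda_{i,h},\qquad \lambda(e)\ge\lambda_{i,h}.
\end{equation}

Assign an unused child of $\nu_0$ to this test and label it by $K$. For each $i\ge1$ and each active $e\in F_i$, assign an unused child of $\nu_i$ to $e$ and label it by $r(e)$. Do this for all pairs $(\boldsymbol\nu,b)$ at level $h$. A given node occurs in $qw_h^d$ such pairs, and each pair uses at most $s$ of its children, so there are enough children. Every remaining child receives the label of its parent. Now (\ref{inv0}) holds by the definition of a test, and (\ref{invi}) holds by (\ref{active}). This completes the labeling.

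\medskip
\noindent{\bf Step 2: Coloring the tuples of leaves.}

For each $i\ge1$ we form a family $F_i^*$ of $i$-records with two kinds of members.
\begin{itemize}
\item For each leaf $\zeta$ of tree $i$, it contains the \emph{leaf record} obtained from $u_i$ by appending $(r_\zeta,f_i,\lambda_i)$. By (\ref{invi}), (\ref{geom}) and (\ref{reserve}), this is a record with credit at least $\kappa_0$.
\item For each test chosen in Step 1, it contains a separate copy of every passive member of the $i$th family of that test.
\end{itemize}
All members have credit at least $\kappa_{j-1}$. By (\ref{width}) and (\ref{s}),
\[
|F_i^*|\le w_m+\sum_{h=0}^{m-1}qsw_h^{d+1}\le2W(s)=s_j.
\]
We update the members of these families in two phases.

In the first phase, take the leaves $\zeta_0$ of tree $0$ one at a time. By (\ref{size}), $|A_{\zeta_0}|\ge\delta^{M_j}|A|$. Take a $\cT$-answer to the $j$-test $(A_{\zeta_0},F_1^*,\ldots,F_d^*)$ on $A$, formed with the current records. Denote its point by $x_{\zeta_0}$, and update all members by its refinements.

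In the second phase, take the tuples of leaves $(\zeta_0,\ldots,\zeta_d)$ one at a time. The sets $G_1(x_{\zeta_0}),\ldots,G_q(x_{\zeta_0})$ cover $X_1\times\cdots\times X_d$. Apply (D) in the old system to the last conditions of the current leaf records of $\zeta_1,\ldots,\zeta_d$. This gives $1$-refinements that force $G_b(x_{\zeta_0})$ for some $b$. Update these $d$ records, and give $(\zeta_0,\ldots,\zeta_d)$ the color $b$.

The first phase has at most $U$ steps, each costing at most $\kappa_j$ credit. The second has at most $U^{d+1}$ steps, each costing at most one credit. By (\ref{kappa}), the total cost to any member is at most
\begin{equation}\label{cost}
U\kappa_j+U^{d+1}=\kappa_{j-1}-1.
\end{equation}
So every member has credit at least $\kappa_j$ before each step of the first phase, and at least $1$ before each step of the second. In particular, the old conditions used in the second phase have positive rank. All the steps are therefore legitimate. The \emph{final condition} of a member is the old condition in its last term after both phases.

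\medskip
\noindent{\bf Step 3: Answering one of the chosen tests.}

By the choice of $m$, the coloring from Step 2 has a monochromatic fan. Let $h$ be its level, $\boldsymbol\nu$ its tuple of nodes, $\sigma_0,\ldots,\sigma_d$ its maps and $b$ its color. We construct a $\cT_{\boldsymbol\nu,b}$-answer to $\tau(\boldsymbol\nu,b)=(K,F_1,\ldots,F_d)$.

Let $\xi_0$ be the child of $\nu_0$ assigned to this test. Put $\zeta_0=\sigma_0(\xi_0)$ and $x=x_{\zeta_0}$. Then $x\in A_{\zeta_0}\subseteq A_{\xi_0}=K$. Associate with each $e\in F_i$ a member $e^*$ of $F_i^*$. If $e$ is passive, let $e^*$ be its copy. If $e$ is active and was assigned the child $\xi$, let $e^*$ be the leaf record of $\sigma_i(\xi)$. In both cases, let $r_e$ be the final condition of $e^*$.

We first check that $r_e$ is a $\kappa_{j-1}$-refinement of $e$. For passive $e$ this follows from (\ref{cost}). For active $e$, put $\zeta=\sigma_i(\xi)$. Then $r_e\le r_\zeta\le r_\xi=r(e)$. Since $\xi$ lies at level $h+1$, inequalities (\ref{invi}) and (\ref{geom}) give $\rho(r_\zeta)\ge\rho(r(e))-\lambda_{i,h}$. The leaf record has unit $\lambda_i$, so (\ref{cost}) gives
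\[
\rho(r_e)\ge\rho(r(e))-\lambda_{i,h}-(\kappa_{j-1}-1)\lambda_i
\ge\rho(r(e))-\kappa_{j-1}\lambda(e).
\]
The last inequality uses $\lambda(e)\ge\lambda_{i,h}\ge\lambda_i$, from (\ref{active}).

It remains to verify (\ref{answer}). Let $(\mathbf o,G)\in\cT_{\boldsymbol\nu,b}$, and let $e_i\in F_i$ satisfy $e_i\le o_i$ for all $i$.

\smallskip
\noindent{\bf Case 1: $(\mathbf o,G)=((u_{\nu_1},\ldots,u_{\nu_d}),G_b)$.}
Every $e_i$ is active. The leaves associated with $e_1,\ldots,e_d$ form, together with $\zeta_0$, a tuple of the fan. This tuple has color $b$. By the second phase and persistence, $(r_{e_1},\ldots,r_{e_d})\Vdash G_b(x)$.

\smallskip
\noindent{\bf Case 2: $(\mathbf o,G)\in\cT$.}
We claim that $e_i^*\le o_i$ throughout Step 2. This is clear when $e_i$ is passive. When $e_i$ is active, both $u_i$ and $o_i$ are initial segments of $e_i$. By (\ref{long}), $o_i$ is an initial segment of $u_i$. Every leaf record in tree $i$ extends $u_i$, so the claim follows. Hence the answer taken at $\zeta_0$ in the first phase gave refinements of $e_1^*,\ldots,e_d^*$ that force $G(x)$. By persistence, $(r_{e_1},\ldots,r_{e_d})\Vdash G(x)$.

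\smallskip
Thus $\tau(\boldsymbol\nu,b)$ has a $\cT_{\boldsymbol\nu,b}$-answer, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
Lemma \ref{base} gives the case $d=1$ for every $t$. If the proposition holds in dimension $d$ for every $t$, then Lemmas \ref{three} and \ref{decide} prove it in dimension $d+1$ for every $t$. The constant $\max(C',M_t)$ depends only on $d,t,q,\Delta$.
\end{proof}

The embedding theorem now takes one decision, followed by one restriction for each vertex.

\begin{proof}[Proof of Theorem \ref{list}]
Put $\delta=\e^q$, so that $\delta\le2^{-q}\le1/q$. By Proposition \ref{exists}, the product carries a $(2,C_0)$-system with $C_0=C_0(d,q,\Delta)$. Let $G_1,\ldots,G_q$ be the color classes. Applying (D) to conditions of rank two, we obtain a color $b$ and conditions $p_1,\ldots,p_d$ of positive rank that force $G_b$. Put $A_i=A(p_i)$ and $C=qC_0$. Then $|A_i|\ge\e^C|X_i|$.

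Let $H$ and the sets $L_v$ be given. For $v\in V_i$ we have $|L_v|\ge\delta|A_i|$, so (R) gives $p_v\le p_i$ with $A(p_v)\subseteq L_v$. By (P), the pair $(\mathbf v,G_b)$ is a constraint for every edge $\mathbf v$ of $H$. Property (E) gives the required map $\phi$.
\end{proof}

The size of the trees does not depend on $\e$, which enters only through lower bounds on the sizes of supports and of the sets $K$ in tests. For this reason the Halpern--L\"auchli theorem affects only the exponent $C$.

\section{Multidimensional matrices}\label{matrices}

We now add orders to the coordinates. A \emph{cross section} of a $d$-dimensional matrix is the set of entries obtained by fixing one coordinate. Let $P$ be a $d$-dimensional $0$-$1$ matrix of side $n$. A set $G\subseteq[N]^d$ \emph{contains} $P$ if there are strictly increasing maps $\phi_1,\ldots,\phi_d:[n]\to[N]$ such that $(\phi_1(a_1),\ldots,\phi_d(a_d))\in G$ whenever $P$ has a one at $(a_1,\ldots,a_d)$.

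\begin{theo}\label{matrix}
For all $d\ge1$, $q\ge2$ and $\Delta\ge1$ there is an integer $C=C(d,q,\Delta)$ such that the following holds for $n\ge2$ and $N\ge n^C$. In every $q$-coloring of $[N]^d$, one color class contains every $d$-dimensional $0$-$1$ matrix of side $n$ with at most $\Delta$ ones in each cross section.
\end{theo}
\begin{proof}
Let $C_1$ be the constant of Theorem \ref{list}, and take an integer $C\ge2C_1+1$. Apply that theorem with $X_i=[N]$ and $\e=1/(2n)$. We obtain a color $b$ and sets $A_i$ with $|A_i|\ge(2n)^{-C_1}n^C\ge n$. Divide each $A_i$, in increasing order, into consecutive pieces $L_{i,1},\ldots,L_{i,n}$ with
\[
|L_{i,a}|\ge\lfloor|A_i|/n\rfloor\ge\e|A_i|.
\]
Given $P$, form the hypergraph with classes $V_i=\{i\}\times[n]$ whose edges correspond to the ones of $P$. Its maximum degree is at most $\Delta$. Give the vertex $(i,a)$ the set $L_{i,a}$. The map from Theorem \ref{list} is strictly increasing on each class, so color $b$ contains $P$.
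\end{proof}

The color in Theorem \ref{matrix} cannot be selected by its density. For $d=2$, the construction of Fox \cite{Fox} gives a color class of density $1-o(1)$ that avoids a permutation matrix of side $n$, with $N=2^{n^{\Omega(1)}}$. Its product with $[N]^{d-2}$ gives such an example for every $d\ge2$.

\section{Ordered hypergraphs}\label{hypergraphs}

It remains to pass from partite hypergraphs to arbitrary bounded interval chromatic number. We raise the uniformity to a fixed Ramsey number, as Conlon, Fox and Sudakov do in the unordered setting \cite{CFS09}.

\begin{theo}\label{ordered}
For all integers $\chi\ge k\ge2$, $q\ge2$ and $\Delta\ge1$ there is $C=C(k,q,\Delta,\chi)$ such that the following holds for $n\ge2$ and $N\ge n^C$. In every $q$-coloring of the $k$-subsets of $[N]$, one color contains a copy of every $n$-vertex ordered $k$-uniform hypergraph $H$ with maximum degree at most $\Delta$ and interval chromatic number at most $\chi$. In particular,
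\[
\OR(H;q)\le n^C.
\]
\end{theo}
\begin{proof}
By Ramsey's theorem, there is $d=d(k,q,\chi)$ such that every $q$-coloring of the $k$-subsets of $[d]$ has a monochromatic set of size $\chi$. Put $q'=q^{\binom dk}$ and $n'=(\Delta+1)n$. Let $C_2=C(d,q',\Delta)$ be the integer of Theorem \ref{matrix}, and put $N'=(n')^{C_2}$. Choose an integer $C$ such that $n^C\ge dN'$ for all $n\ge2$.

Let $c$ be a $q$-coloring of the $k$-subsets of $[N]$. Take consecutive disjoint intervals $X_1,\ldots,X_d$ of length $N'$ in $[N]$. Color each tuple $(x_1,\ldots,x_d)\in X_1\times\cdots\times X_d$ by the function
\[
S\longmapsto c(\{x_i:i\in S\}),\qquad S\subseteq[d],\ |S|=k.
\]
This uses at most $q'$ colors. Let $\beta$ be the color supplied by Theorem \ref{matrix} for matrices of side $n'$. Since $\beta$ is itself a $q$-coloring of the $k$-subsets of $[d]$, there are indices $i_1<\cdots<i_\chi$ and a color $b$ such that $\beta(S)=b$ for every $k$-subset $S$ of $\{i_1,\ldots,i_\chi\}$. These choices do not depend on $H$.

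Now let $H$ be as in the statement. Divide its vertex set into consecutive intervals $W_1,\ldots,W_\chi$, possibly empty, so that each edge has at most one vertex in each interval. Form $d$ ordered classes by placing $W_a$, with its order, in class $i_a$. For each edge of $H$, append a new vertex to each of the $d-k$ classes that the edge misses, and add these vertices to that edge.

The result is a $d$-partite $d$-uniform hypergraph of maximum degree at most $\Delta$. Since $H$ has at most $\Delta n$ edges, each class has at most $n'$ vertices. After adding isolated vertices, we may regard this hypergraph as a $d$-dimensional $0$-$1$ matrix of side $n'$ with at most $\Delta$ ones in each cross section. The color class $\beta$ contains this matrix.

Restrict the resulting embedding to the vertices of $H$. It is strictly increasing on each $W_a$ and maps $W_a$ into $X_{i_a}$, so it preserves the order of $H$. The image of every edge of $H$ has the form $\{x_i:i\in S\}$, where $(x_1,\ldots,x_d)$ has color $\beta$ and $S\subseteq\{i_1,\ldots,i_\chi\}$. Its color under $c$ is therefore $\beta(S)=b$.
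\end{proof}

Because one color contains all the hypergraphs in question, the same bound holds in the off-diagonal problem where a different such hypergraph is prescribed for each color.

\section{Conclusions and future directions}\label{conclusion}

Bounded maximum degree and bounded interval chromatic number imply a polynomial ordered Ramsey number for every fixed uniformity and number of colors. Monotone paths show that the second hypothesis is needed. Proposition \ref{easy} shows that the first is needed.

We have not determined the best exponent. Our exponent is computable, since the height in Lemma \ref{finiteHL} can be found by exhaustive search. However, it comes from repeated applications of that lemma and is very large. It would be interesting to know whether, for $k=\chi=3$ and two colors, the exponent can be polynomial in $\Delta$.

For graphs, the polynomial bound holds under the weaker assumption of bounded degeneracy \cite{BCKK,CFLS}. Proposition \ref{easy} rules out the analogue in which one only assumes that every subhypergraph has a vertex of bounded degree. A more plausible hypothesis is bounded skeletal degeneracy \cite{FSSTZ}, meaning that the graph of pairs covered by edges has bounded degeneracy. Our proof does not reach this case, because the trees in Lemma \ref{decide} grow with the size of the links.

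\end{document}
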